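# Optimized Perturbation Theory for QCD at Finite Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** An optimized perturbation theory (OPT) is constructed for quantum chromodynamics (QCD) at finite temperature $T$. Its trial Lagrangian is local and gauge invariant. It gives the gluons electric and magnetic masses, breaks chiral symmetry spontaneously, and drops out exactly at the end of the interpolation. We prove that in every order (i) there are no infrared divergences, (ii) the ultraviolet divergences are removed by $T$-independent local counterterms, (iii) the result is independent of the gauge parameter, and (iv) the chiral Ward identity behind the Nambu-Goldstone theorem holds. The method is applied to the pressure at high $T$. From four loops on, it reproduces every perturbatively calculable term through $g^6$ and assigns a finite value to the magnetic $g^6$ term.

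## I. Introduction

Thermal perturbation theory has to be resummed, and a resummation can easily spoil renormalizability or a symmetry. For $O(N)$ $\phi^4$ theory, Chiku and Hatsuda [1], building on Ref. [2], showed that OPT avoids both problems in every order. They treated QCD through the $O(4)$ $\sigma$ model and left gauge theories open. There a gluon mass term is forbidden, and the static magnetic modes make the pressure infrared divergent from four loops on [3].

The methods developed since then solve parts of this problem.

- Hard-thermal-loop perturbation theory [4] is gauge invariant but has no magnetic screening, and so ends at three loops. Its renormalizability was checked to that order, and the authors note the lack of a general proof.
- Gauge-invariant magnetic masses were introduced in the three-dimensional theory through nonlocal terms or a nonlinear $\sigma$ model, and studied to two loops [5].
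- The screened massive expansion [6] adds a gluon mass after gauge fixing, so its truncations depend on the gauge.
- Expansions in a variational quark mass [7] leave the gluons massless.
- Dimensional reduction [8] has recently reached the perturbative $g^6$ term of Yang-Mills theory [9], but it takes the magnetic contribution from the lattice.

This paper has two aims. The first is to extend both theorems of Ref. [1] to four-dimensional QCD, in a single scheme that is also infrared finite and gauge independent to all orders. The second is to show that the scheme contains the known weak-coupling expansion and continues past the order where that expansion ends.

The idea is to embed QCD in a larger renormalizable theory whose extra fields cancel or decouple at one point of parameter space, and to expand about another point where every mode is screened. Cancellation between commuting and anticommuting fields is an old device [10]. Slavnov [11] used scalars of both kinds as a gauge-invariant infrared regulator, which is the closest precedent for our magnetic sector. The electric sector adapts the large-$N_f$ resummation [12]. Auxiliary mesons appear, in another form, in Ref. [13]. Making the same substitution in the Lagrangian and in its counterterms is the method of Ref. [1].

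Section II defines the expansion and proves (i)–(iv). Section III treats the high-$T$ pressure, and Section IV is a summary. Two estimates are given in the appendices.

## II. Optimized Perturbation for QCD at $T\neq0$

### A. What has to be resummed

Ordinary perturbation theory fails in three ways. Electric gluons acquire a mass of order $gT$. Magnetic gluons become strongly coupled at momenta of order $g^2T$. The chiral condensate vanishes with the quark mass in every order.

A plain mass term would break gauge invariance in the first two cases and chiral symmetry in the third. We therefore generate each mass through auxiliary fields.

### B. Resummation method

We take the gauge group $SU(N)$, $N\ge2$, and two quark flavors of mass $m_q>0$. Further flavors can be added as spectators. We work in Euclidean dimension $d=4-2\varepsilon$ and use the $\overline{\rm MS}$ scheme with scale $\kappa$.

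**Step 1.** Define a parent theory

$$
{\cal L}=\tfrac14F^a_{\alpha\beta}F^a_{\alpha\beta}+{\cal L}_q+{\cal L}_\chi+{\cal L}_E+{\cal L}_M+{\cal L}_{\rm c}, \tag{1}
$$

where ${\cal L}_{\rm c}$ contains all its minimal counterterms.

*Quarks and mesons.* Let $\phi$ be an $O(4)$ vector field and $s$ an $O(4)$ vector source with physical value $(m_q,0,0,0)$. Set

$$
{\cal L}_q=\bar q\,(\Gamma_\alpha D_\alpha+S_0+i\Gamma\,\vec\tau\cdot\vec S\,)\,q,\qquad S=s+y\phi, \tag{2}
$$

$$
{\cal L}_\chi=\tfrac12(\partial\phi)^2+\tfrac12M_\phi^2\phi^2+\frac{\lambda_\phi}{4!}(\phi^2)^2-h\,s\cdot\phi . \tag{3}
$$

To avoid $\gamma_5$ we double the spinor, as is customary for three-dimensional fermions. With Pauli matrices $\rho_i$, put $\Gamma_\alpha=\gamma_\alpha\otimes\rho_3$ and $\Gamma=1\otimes\rho_1$, and give each closed $q$ loop the weight $1/2$. Then $\{\Gamma,\Gamma_\alpha\}=0$ and $\Gamma^2=1$ for every $d$, so the regularization preserves chiral $SU(2)\times SU(2)$ exactly.

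For $d=4$, conjugation with $P_+\otimes1+P_-\otimes\rho_3$, where $P_\pm=(1\pm\gamma_5)/2$, turns these matrices into $\gamma_\alpha\otimes1$ and $\gamma_5\otimes\rho_1$. Thus $q$ describes two doublets with opposite signs of $\gamma_5$.

*Electric sector.* ${\cal L}_E$ describes massless fundamental Dirac fields with chemical potentials $+\mu,-\mu,0$ and multiplicities $w/2,\ w/2,\ -w$. A multiplicity is the factor given to each closed loop. Integrating out these fields gives $e^{-wW[A]}$, where

$$
W[A]=-\tfrac12\sum_\pm\ln\det(\gamma\cdot D\pm\mu\gamma_0)+\ln\det(\gamma\cdot D). \tag{4}
$$

*Magnetic sector.* Take $n=N-1$ commuting scalars $\Phi_f$ and $n$ anticommuting scalars $\eta_f$. All are in the fundamental representation and periodic in Euclidean time. With the color matrix $Y_{ab}=\sum_f(\bar\Phi_{bf}\Phi_{af}+\bar\eta_{bf}\eta_{af})$, set

$$
{\cal L}_M=|D\Phi|^2+D\bar\eta\,D\eta+M_B^2\bar\Phi\Phi+M_F^2\bar\eta\eta+\lambda_1({\rm tr}\,Y)^2+\lambda_2\,{\rm tr}\,Y^2 . \tag{5}
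$$

Other allowed couplings, such as $\phi^2\,{\rm tr}\,Y$, have renormalized value zero and occur only in ${\cal L}_{\rm c}$. The functional integral $Z$ has the weight $\exp(-\delta^{-1}\int{\cal L})$, so $\delta$ counts loops, and an $\ell$-loop counterterm carries $\delta^\ell$.

**Step 2.** Substitute the following everywhere, including ${\cal L}_{\rm c}$:

$$
\begin{aligned}
&w=x\,\frac{1-\delta}{\delta},\\
&M_B^2=-(1-\delta)m^2+\delta\, r,\qquad M_F^2=(1-\delta)m^2+\delta\, r,\qquad r=r_0+r_1\delta,\\
&M_\phi^2=(2\delta-1)m_\phi^2,\qquad (y,\lambda_\phi,h)\to(1-\delta)(y,\lambda_\phi,h).
\end{aligned}\tag{6}
$$

In $wW=xW/\delta-xW$, the first term belongs to the tree-level action and the second subtracts it one order later.

Now expand about the classical vacuum of Sec. II.D, in the 't Hooft gauge with parameter $\xi>0$, keeping all tadpole graphs:

$$
{\cal P}(\delta)\equiv\delta\,\frac TV\ln Z=\sum_{k\ge0}\delta^kP^{(k)},\qquad P_L=\sum_{k=0}^LP^{(k)}-P_{\rm free}. \tag{7}
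$$

Here $P_{\rm free}$ is the pressure of four free scalars of mass $m_\phi$. We call $P_L$ the $L$-loop pressure.

**Step 3.** Fix $x$, $m$ and $m_\phi$ by minimal sensitivity or fastest apparent convergence [14], or by matching as in Sec. III. The remaining auxiliary constants may be held fixed.

The results below hold before Step 3, and hence for any such prescription that stays in the stated range of parameters.

**Main result.** Let $T,m_q,g,\mu,m,m_\phi,y,h,\lambda_\phi,\lambda_1,\lambda_2$ be positive and $r_0,r_1$ real. Let $0\le x<x_*=1/(Cg^2)$, with $C=C(\mu/T)$ defined in Eq. (12). At $\delta=1$ the theory is QCD plus four free scalars. For every $L$:

1. $P_L$ has no infrared divergence.
2. $P_L$ is made ultraviolet finite by ${\cal L}_{\rm c}$, whose coefficients do not depend on $T$, $\mu$ or $x$.
3. $P_L$ is independent of $\xi$.
4. The condensate $\Sigma_L=\partial P_L/\partial s_0$ and the pion susceptibility $\chi_L=\partial^2P_L/\partial s_1^2$ obey $m_q\chi_L=\Sigma_L$.

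Statements 1–3 also hold for the scalar and pseudoscalar two-point functions at Matsubara frequencies, obtained by varying $s$ locally.

### C. Return to QCD at $\delta=1$

At $\delta=1$ we have $w=0$, so the electric sector is absent. The mesons have no vertices and contribute $P_{\rm free}$. The quark operator consists of the two blocks $\pm\gamma\cdot D+m_q$. Their determinants are equal, so the weight $1/2$ leaves two flavors.

Since $M_B^2=M_F^2$, each closed scalar flavor loop carries the factor $n-n=0$. The counterterms of $g$, $m_q$ and the vacuum energy are therefore those of QCD, apart from the free meson term. The bare masses of $\Phi$ and $\eta$ also remain equal.

The cancellation holds beyond perturbation theory. Regulate on a finite lattice, with positive quartic couplings and any common mass. Let $U(Y)$ be the potential in Eq. (5) and choose $M_0^2>0$. The function

$$
F(Y)=\exp\Big[-\sum_{\rm sites}\big(U(Y)-M_0^2\,{\rm tr}\,Y\big)\Big]
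$$

is a Gaussian on Hermitian matrices. Hence

$$
F(Y)=\int d\sigma\,\tilde F(\sigma)\,e^{-i\sum{\rm tr}\,\sigma Y}
$$

with integrable $\tilde F$. This identity extends to Grassmann-even $Y$ by Taylor expansion. For every gauge field, the integral over $\Phi$ and $\eta$ is then

$$
\int d\sigma\,\tilde F(\sigma)\,\big[\det(-D^2+M_0^2+i\sigma)\big]^{-n+n}=F(0)=1. \tag{8}
$$

### D. Absence of infrared divergences

Put $\lambda=n\lambda_1+\lambda_2$ and $v^2=m^2/2\lambda$, and regard $\Phi$ as an $N\times n$ matrix. At $\delta=0$ its potential is

$$
\lambda_1\big[{\rm tr}(\Phi^\dagger\Phi-v^2)\big]^2+\lambda_2\,{\rm tr}(\Phi^\dagger\Phi-v^2)^2-\frac{nm^4}{4\lambda}. \tag{9}
$$

The minima are $v$ times the orthonormal $(N-1)$-frames in $\mathbb C^N$. The group $SU(N)$ acts on these frames freely and transitively. The minima thus form a single gauge orbit, which leaves no unbroken gauge symmetry and no physical Goldstone boson. This is the reason for choosing $n=N-1$.

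Take $\Phi=v\binom{1_n}{0}$, and let $E$ project on the first $n$ colors. The gluon mass matrix is $g^2v^2\,{\rm tr}(E\{T^a,T^b\})$. Expanding Eq. (5) gives the following spectrum.

| Field | Mass squared | Multiplicity |
|---|---|---|
| gluons | $g^2v^2,\ \ g^2v^2/2,\ \ g^2v^2/N$ | $n^2-1,\ \ 2n,\ \ 1$ |
| physical Higgs modes | $4\lambda_2v^2,\ \ 2m^2$ | $n^2-1,\ \ 1$ |
| $\eta$ (complex) | $m^2+2n\lambda_1v^2+2\lambda_2v^2E$ | $nN$ in all |

If $M_a$ is a gluon mass, the corresponding would-be Goldstone boson and Faddeev-Popov ghost have mass squared $\xi M_a^2$.

The meson vacuum is $\phi=u\,s/|s|$, where $u>0$ solves $\lambda_\phi u^3/6-m_\phi^2u=hm_q$. The masses are

$$
m_{0\pi}^2=hm_q/u,\qquad m_{0\sigma}^2=2m_\phi^2+3hm_q/u . \tag{10}
$$

The quarks have mass $m_q+yu$. All spinor propagators are bounded, because their frequencies are at least $\pi T$ in magnitude.

It remains to include the quadratic part $\frac12g^2A^a_\alpha\Pi_{\alpha\beta}A^a_\beta$ of $W$. The inverse gluon propagator at momentum $K=(k_0,{\bf k})$ is

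$$
{\cal D}_x^{-1}=(K^2+M_a^2)\delta_{\alpha\beta}-(1-\xi^{-1})K_\alpha K_\beta+xg^2\,\Pi_{\alpha\beta}(K). \tag{11}
$$

Appendix A shows that $\Pi$ is real, symmetric, transverse and smooth in ${\bf k}$, and that

$$
\Pi(0)={\rm diag}\Big(\frac{\mu^2}{2\pi^2},0,0,0\Big),\qquad \|\Pi(K)\|\le{\rm const}\,(T+|K|)^{1/2},\qquad \Pi(K)\ge-CK^2 . \tag{12}
$$

For $x<x_*$ it follows that $\|{\cal D}_x\|\le{\rm const}/(K^2+M_a^2)$. The electric gluons receive the additional mass squared $xg^2\mu^2/2\pi^2$.

Regard each auxiliary-quark loop as a vertex. Apart from the terms absorbed in Eq. (11), every vertex has at least three legs or carries an extra power of $\delta$. Each $P^{(k)}$ is therefore a finite sum of graphs. All their propagators are bounded, so no integrand is singular at finite momentum. This proves statement 1.

### E. Renormalization and gauge independence

We use three standard facts about a power-counting renormalizable gauge theory whose symmetries are respected by dimensional regularization.

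- **(a)** Minimal subtraction makes the generating functional of gauge-invariant sources finite at each loop order. The counterterms are polynomial in the masses, couplings and sources, and the symmetric-phase renormalization of the parameters also serves in the Higgs phase [15].
- **(b)** Temperature and chemical potentials require no new counterterms [16].
- **(c)** In the loop expansion about a classical minimum, with tadpoles included, that functional is independent of $\xi$ at each order [17].

These facts do not apply directly, because our multiplicities are not positive integers and Eq. (11) sums infinitely many graphs. We remove these obstacles in four steps.

*First*, replace $\eta$ by $n'$ commuting flavors. Take $n_q$ copies of $q$ with unit loop weight, and $w_+,w_-,w_0$ auxiliary quarks. For non-negative integer values this is an ordinary field theory, to which (a)–(c) apply.

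A graph depends on these integers through one factor per closed flavor loop. For the scalars this holds because the flavor index runs through each factor of $Y$, and an $\eta$ line cannot end on the background. At fixed loop order, the absence of poles and of $\xi$ are therefore polynomial identities in the multiplicities. They remain true at

$$
n'=-n,\qquad n_q=\tfrac12,\qquad (w_+,w_-,w_0)=(w/2,\,w/2,\,-w).
$$

*Second*, by (b) the coefficients in ${\cal L}_{\rm c}$ depend on the auxiliary quarks only through $w_++w_-+w_0=0$. They are thus independent of $w$. By (a), the substitution (6) turns them into power series in $\delta$ that vanish at $\delta=0$ and do not involve $T$, $\mu$ or $x$.

*Third*, write the renormalized parent expansion as

$$
{\cal P}=\sum_{\ell,j}\delta^\ell w^j\,p_{\ell j},
$$

where $\ell$ counts all loops and $j$ the auxiliary-quark loops. Each $p_{\ell j}$ is finite and independent of $\xi$ for all parameters near their $\delta=0$ values. The same is then true of its derivatives with respect to those parameters. After the substitution (6), the coefficient of $\delta^kx^j$ is a finite combination of such derivatives, with $\ell\le k+j$. So every Taylor coefficient of $P^{(k)}$ in $x$ is finite and independent of $\xi$.

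*Fourth*, Appendix B shows that the Laurent coefficients of $P^{(k)}$ in $\varepsilon$ are analytic in $x$ on $[0,x_*)$, with exactly these Taylor coefficients. Its pole terms, and its differences between two values of $\xi$, are therefore analytic functions with vanishing Taylor series. They vanish on the whole interval.

This proves statements 2 and 3. Insertions of a local source $s$ change none of the steps, so the two-point functions are covered as well.

We add three comments.

1. The fourth step is needed. The geometric series for ${\cal D}_x$ diverges when the electric mass exceeds $M_a$, as it does at high $T$.
2. The gap equations of Step 3 are formed from finite, gauge-independent functions. Their solutions are therefore gauge independent too.
3. Apart from $w$, the proof uses only that the substituted parameters are polynomials in $\delta$. With the colored fields removed, it reduces to the renormalization theorem of Ref. [1].

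### F. Nambu-Goldstone theorem

Rotate $s$ and $\phi$ by the same element of $SO(4)$, and apply the corresponding chiral rotation to $q$. The regulated action, the counterterms and the gauge fixing are invariant. The substitution (6) is also invariant, and the classical vacuum rotates with $s$.

Hence $P_L=f_L(|s|)$ for some function $f_L$. Differentiating at $s=(m_q,0,0,0)$ gives $\Sigma_L=f_L'(m_q)$ and $\chi_L=f_L'(m_q)/m_q$, so that

$$
m_q\,\chi_L=\Sigma_L . \tag{13}
$$

This is statement 4.

The chiral limit also exists in each order. Here we use the standard low-energy expansion [18]. Write $\phi$ in polar form with angles $\theta$, and remove $\theta$ from the Yukawa term by a chiral rotation of $q$. These local changes of variables have unit Jacobian in dimensional regularization. Afterwards $\theta$ appears only with derivatives or multiplied by $s$.

As $m_q\to0$, only the static modes of $\theta$ lose their gap. Integrating out everything else gives, order by order in $\delta$, an invariant three-dimensional action with a Taylor expansion in momenta and in $s$. Invariance forbids a potential for $\theta$ at $s=0$, so the three pions are massless there.

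Every vertex of this action is at least of order ${\bf k}^2\sim m_q$. A graph with $\ell$ loops, $I$ lines and $V$ vertices therefore has momentum degree at least $3\ell-2I+2V=\ell+2$. It is of order $m_q^{1+\ell/2}$ or smaller, up to logarithms for $\ell\ge2$. Consequently

$$
P_L(m_q)=P_L(0)+\Sigma_L(0)\,m_q+O(m_q^{3/2}),\qquad \chi_L=\frac{\Sigma_L(0)}{m_q}+O(m_q^{-1/2}). \tag{14}
$$

Whenever the condensate survives the chiral limit, the pion susceptibility of the quark theory thus has the Goldstone singularity, with exactly the required coefficient. At tree level $\Sigma_0(0)=h\sqrt{6m_\phi^2/\lambda_\phi}\neq0$.

## III. Application to the Pressure at High Temperature

We now omit the mesons and take $N_f$ massless flavors. Let $g\to0$ with $\kappa/T$, $\mu/T$, $\lambda_i/g^2$ and $m/g^2T$ fixed. Choose $x$ so that

$$
\frac{xg^2\mu^2}{2\pi^2}=m_D^2\equiv\Big(\frac N3+\frac{N_f}6\Big)g^2T^2 . \tag{15}
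$$

Then $x$ is independent of $g$, and $x<x_*$ for small $g$.

We use the standard factorization of the scales $T$, $gT$ and $g^2T$ in dimensional regularization [8]. It is an expansion of individual graphs and so holds for each power of $\delta$. The three-dimensional theories are renormalized at the scale $g^2T$. For QCD it gives

$$
P=P_{\rm hard}+P_{\rm el}+c\,g^6T^4+\dots,
$$

where the first two terms are perturbative and $c$ is not.

We show that $r_0$ and $r_1$ can be chosen so that, for every $L\ge4$,

$$
P_L=P_{\rm hard}+P_{\rm el}+g^6T^4\sum_{k=0}^Lc_k+O(g^7\ln^pg). \tag{16}
$$

Here $P_{\rm hard}$ and $P_{\rm el}$ are those of QCD through order $g^6$, the $c_k$ are finite and gauge independent, and $p$ may depend on $L$. The choice has the form

$$
\delta\,r=\delta\,T^2\big[a_1g^2+a_2g^3+(a_3+a_4\delta)g^4\big], \tag{17}
$$

where $a_3$ and $a_4$ may contain $\ln g$.

### A. The hard scale

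Keep the factor $1/\delta$ in front of each effective action. An $\ell$-loop hard graph with $j\le\ell$ auxiliary-quark loops then carries

$$
\delta^\ell w^j=x^j\delta^{\ell-j}(1-\delta)^j,
$$

a polynomial of degree $\ell$ in $\delta$. By Eqs. (6) and (17), a scalar mass insertion of order $g^{2i}$ or $g^{2i+1}$ has degree at most $i$. An $\ell$-loop vacuum graph is of order $g^{2\ell-2}$. The hard part of ${\cal P}$ through order $g^6$ therefore has degree at most four.

The one-loop contributions of $\Phi$ and $\eta$ to the mass of $A_0$ cancel at leading order. By Eq. (15),

$$
m_E^2(\delta)=(1-\delta)m_D^2+\delta\,m_D^2+O(g^4T^2)=m_D^2+O(g^4T^2). \tag{18}
$$

The $g^4$ term has degree at most two. The $O(g^4T)$ terms in the three-dimensional couplings have degree at most one. We choose $a_1$ to cancel the one-loop thermal mass of the scalars, which leaves them with a mass squared of order $g^3T^2$.

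### B. The electric scale

An $\ell$-loop electric graph contributes to ${\cal P}$ at order $\delta^\ell g^{\ell+2}$. By the preceding paragraph, each parameter correction or scalar mass insertion brings at most as many extra powers of $\delta$ as of $g$. The $g^k$ term thus has degree at most $k-2$, which is at most four for $k\le6$.

For $L\ge4$, the truncation in Eq. (7) therefore removes nothing from the hard and electric parts through order $g^6$. Summing the coefficients amounts to setting $\delta=1$, where the auxiliary fields cancel by Sec. II.C. This gives the first two terms of Eq. (16).

Through order $g^4$, the two scales shift the scalar masses by the following contributions:

- the hard one-loop graphs, of order $\delta g^2$;
- the $A_0$ tadpole, of order $\delta g^3$;
- the hard and electric two-loop graphs, and the hard one-loop graphs with an $a_1$ insertion, of order $g^4$ and degree at most two.

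No $\bar\Phi A_0\Phi$ vertex is generated, because the chemical potentials occur in the pair $\pm\mu$. Each shift is divisible by $\delta$, since at least one of its loops is not an auxiliary-quark loop. Each is the same for $\Phi$ and $\eta$, since $m^2\sim g^4T^2$ enters the loops only at higher order. We can therefore choose $a_1,\dots,a_4$ successively so that Eq. (17) cancels them all.

### C. The magnetic scale

What remains is the three-dimensional gauge field together with $\Phi$ and $\eta$. The couplings are $g^2T$ and $\lambda_iT$, and the squared masses are $\mp(1-\delta)m^2$. Corrections, including operators of higher dimension, are suppressed by at least one power of $g$, up to logarithms.

This theory is super-renormalizable, and all its propagators are massive by Sec. II.D. Every dimensionful parameter is a power of $g^2T$. Its contribution to ${\cal P}$ is thus $g^6T^4\sum_kc_k\delta^k$, with finite $c_k$ that are gauge independent by (c). This completes the derivation of Eq. (16).

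The first two coefficients follow from Eq. (9) and the table of masses. A real static boson of mass $M$ contributes $TM^3/12\pi$, and the modes of mass squared $\xi M_a^2$ cancel. Hence

$$
g^6T^4(c_0+c_1)=-\frac{nm^4}{4\lambda}+\frac{aTm^3}{12\pi},\qquad a\,m^3=2\sum M_a^3+\sum M_H^3-2\sum M_\eta^3, \tag{19}
$$

where the sums run over the gluons, the physical Higgs modes and the components of $\eta$.

The number $a$ depends only on $N$ and $\lambda_i/g^2$, and it is positive when $\lambda/g^2$ is small enough. Minimal sensitivity applied to Eq. (19) then gives

$$
m=\frac{a\lambda T}{4\pi n}.
$$

The lowest gap equation thus selects a real, gauge-independent magnetic mass of order $g^2T$, consistent with the scaling assumed above.

## IV. Summary

We have extended the all-order renormalization and Nambu-Goldstone theorems of OPT from scalar theory to QCD. The trial terms come from a local renormalizable parent theory, so the counterterms are fixed before any gap equation is imposed. Every order is also infrared finite and gauge independent. At high temperature, the expansion from four loops on contains the full perturbative series, including $g^6\ln g$. In place of the Linde divergence it gives the finite sums $\sum_{k\le L}c_k$.

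These are order-by-order statements, as in Ref. [1]. The main result rests on facts (a)–(c) and the power-counting theorem. Equations (14) and (16) use standard effective-theory matching in addition.

We have not proved that the approximants converge, that $\sum_kc_k$ equals $c$, or that the condensate survives as $L\to\infty$. The magnetic series has no small parameter. The analytic connection between Higgs and confining regimes [19] motivates expanding about a Higgs vacuum, but it does not settle these questions. The continuation to real time, needed for the spectral functions studied in Ref. [1], is also left open.

## Appendix A: The auxiliary polarization tensor

For one flavor at chemical potential $b$,

$$
\Pi^{(b)}_{\alpha\beta}(K)=2T\sum_{\omega}\int\frac{d^{d-1}q}{(2\pi)^{d-1}}\,\frac{Q_\alpha Q'_\beta+Q_\beta Q'_\alpha-\delta_{\alpha\beta}\,Q\cdot Q'}{Q^2Q'^2}, \tag{A1}
$$

where $Q=(\omega-ib,{\bf q})$, $Q'=Q+K$, and $\omega$ is a fermionic frequency. By Eq. (4),

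$$
\Pi=\tfrac12\big(\Pi^{(\mu)}+\Pi^{(-\mu)}\big)-\Pi^{(0)}=\tfrac12\int_{-\mu}^{\mu}db\,(\mu-|b|)\,\partial_b^2\Pi^{(b)}. \tag{A2}
$$

This tensor is symmetric by inspection. It is real because $\pm\mu$ give complex conjugates, even in $K$ by a shift of $Q$, and transverse by gauge invariance. At $K=0$ and $d=4$, the only nonzero component of (A1) is the usual Debye term $T^2/6+b^2/2\pi^2$. This gives the first relation in Eq. (12).

Write $|Q|^2=\omega^2+{\bf q}^2$. Since $|\omega|\ge\pi T$ and $|b|\le\mu$, each propagator is bounded by ${\rm const}/|Q|$. The integrand of $\partial_b^2\Pi^{(b)}$ contains four propagators and is bounded by

$$
{\rm const}\sum_{i=1}^3|Q|^{-i}|Q'|^{i-4}.
$$

Subtract its value at $K=0$, whose sum-integral is finite. The region $|Q|\le2|K|$ then contributes $O(\ln(2+|K|/T))$. In the region $|Q|>2|K|$ the difference is $O(|K||Q|^{-5})$ and contributes $O(1)$.

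Small $\varepsilon$ changes these estimates by at most a factor $|K|^{2|\varepsilon|}$. This proves the second relation in Eq. (12). Derivatives in ${\bf k}$ only add propagators, so they exist and satisfy the same bound.

If $k_0\ne0$ or $|{\bf k}|\ge T$, the third relation follows from the second. For $k_0=0$ and $|{\bf k}|<T$, smoothness and evenness give $\Pi(K)=\Pi(0)+O({\bf k}^2)$, and $\Pi(0)\ge0$. Hence $\Pi\ge-CK^2$ everywhere. By dimensional analysis, $C$ depends only on $\mu/T$.

## Appendix B: Analyticity in $x$

Put $B=g^2\Pi$ and ${\cal D}={\cal D}_0$, and write each gluon line as

$$
{\cal D}_x={\cal D}-x\,{\cal D}B{\cal D}+x^2\,{\cal D}B{\cal D}B{\cal D}+R_x,\qquad R_x=-x^3({\cal D}B)^3{\cal D}_x . \tag{B1}
$$

By Eqs. (11) and (12), $R_x$ is holomorphic in a complex neighborhood of $[0,x_*)$. Locally uniformly in $x$, it and its ${\bf k}$ derivatives are $O(|K|^{-13/2})$. An $R$ line thus falls faster than an ordinary gluon line by the power $9/2$.

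Insert (B1) in a graph. Draw every auxiliary-quark loop outside the $R$ lines as ordinary quark lines. The result is a finite sum of graphs of the parent theory in which some gluon lines are $R$ lines. All other dependence on $x$ is polynomial.

A subgraph of the parent theory has superficial degree at most four. One containing an $R$ line therefore has degree at most $-1/2$. Only subgraphs without $R$ lines need subtraction, and their counterterms are the ordinary ones.

By the forest formula and the power-counting theorem [20], each subtracted sum-integral converges absolutely, and locally uniformly in $x$ and $\varepsilon$ near $\varepsilon=0$. It is therefore holomorphic in both variables.

Undoing the subtractions expresses the original graph as a finite sum of such functions, multiplied by poles in $\varepsilon$ and polynomials in $x$. Its Laurent coefficients in $\varepsilon$ are thus analytic in $x$. Uniform convergence also permits differentiation at $x=0$ under the integral. This replaces $R_x$ by the remaining terms of the geometric series, and so reproduces the unresummed graphs used in the third step of Sec. II.E.
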